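\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\smpl}{\mathrm{Smpl}}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\poi}{\mathrm{Poi}}
\newcommand{\fG}{\mathfrak{G}_f}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\WCM}{\mathcal{W}_{\mathrm{CM}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\pto}{\xrightarrow{\PR}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
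\numberwithin{equation}{section}

\title{The Graphex Limit of the Configuration Model:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borgs, Chayes, Dhara and Sen determined when a sequence of configuration
models is almost surely sampling convergent, and found the limiting
multigraphex. We give a short, self-contained proof of their theorem. Up to a
small error, a sample is obtained by gluing the endpoints of Poisson edges
along the jumps of an increasing path, and this operation is continuous in the
path. Applying the resulting limit law to many samples in succession gives
almost sure convergence, and compactness gives all the converse implications.
\end{abstract}

\noindent\emph{MSC:} 60C05, 05C80, 60G57.\quad
\emph{Keywords:} configuration model, sampling convergence, graphex,
Caron--Fox model, paintbox.

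\section{Introduction}

\subsection{Aims and informal overview}

One way to describe a large sparse graph is to keep each vertex with a
probability so small that only a bounded number of edges are expected to
survive, and to record the law of what is left. This leads to the notion of
\emph{sampling convergence} of Borgs, Chayes, Cohn and Veitch \cite{BCCV}. The
main theorem of Borgs, Chayes, Dhara and Sen \cite[Theorem 1.2]{BCDS} gives
three conditions on the degrees, each equivalent to almost sure sampling
convergence of the configuration model. It also shows that the limit is a
multigraph of Caron--Fox type \cite{CF}, with added stars and isolated edges.

Our aim is to prove all of this theorem from first principles. Beyond basic
measure theory, we use elementary properties of Poisson processes, Doob's
maximal inequality, and uniqueness of Laplace transforms. The proof rests on
three observations.

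\paragraph*{A sample is a continuous function of a path.}
The probability that the sampled half-edges are paired in a prescribed way is
an explicit product, which can be compared directly with a Poisson
probability. The resulting Poisson multigraph is a continuous function of the
path that adds up the sampled degrees. Hence one coupling of such paths yields
every convergence statement in the theorem.

\paragraph*{The limit law gives its own concentration.}
The limit law of a sample is unchanged if we condition on a negligible part of
the graph. Examining a sample reveals only a negligible part, so the law
remains valid for each of many successive samples. This bounds a high moment
of the sampling probabilities, and almost sure convergence follows.

\paragraph*{Necessity follows from sufficiency.}
The degree condition always holds along subsequences, and the number of edges
in the limiting sample determines the limiting parameters. A single argument
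therefore proves the three converses.

\subsection{Notations and terminologies}

Multigraphs may have loops and parallel edges. We write $v(G)$ for the number
of vertices of $G$ and $e(G)$ for the number of its edges that are not loops.
The countable set $\fG$ of finite unlabeled multigraphs without isolated
vertices, which includes the empty one, carries the discrete topology. The
space $\mathcal M(\R_+)$ of locally finite measures on $\R_+=[0,\infty)$
carries the vague topology, and the space $\mathbb D(\R_+,\R_+)$ of c\`adl\`ag
functions carries the Skorokhod topology. We write $\lambda$ for Lebesgue
measure, $\dTV$ for total variation distance, and $\poi(z)$ for the Poisson law
with mean $z$.

For a measure $\rho$ on $(0,\infty)$ with $\int(x\wedge1)\rho(\dif x)<\infty$,
set
\[
\bar\rho(x)=\rho((x,\infty)),\qquad
\bar\rho^{-1}(v)=\inf\{x\ge0:\bar\rho(x)\le v\}\quad(v>0),\qquad
\bar\rho^{-1}(0)=0 .
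\]
For $v>0$ we have $\bar\rho^{-1}(v)>x$ exactly when $v<\bar\rho(x)$. Thus
$\rho$ is the image of $\lambda$ under $\bar\rho^{-1}$, restricted to
$(0,\infty)$. Throughout, $\{(v_j,\theta_j)\}_{j\ge1}$ is a unit rate Poisson
process on $\R_+^2$. The \emph{completely random measure with parameters
$(a,\rho)$}, where $a\ge0$, is
\begin{equation}\label{eq:crm}
\mu=a\lambda+\sum_{j\ge1}\bar\rho^{-1}(v_j)\,\delta_{\theta_j}.
\end{equation}

\subsection{Sampling convergence and multigraphexes}

We recall the definitions of \cite{BCCV,BCDS}, in the generality needed here.

\begin{defn}[Sampling convergence]
A \emph{$p$-sample} of a multigraph $G$ is a random set that contains each
vertex independently with probability $p$. The multigraph it induces, stripped
of isolated vertices and of labels, is $\smpl(G,p)\in\fG$. A deterministic
sequence $(G_n)$ is \emph{sampling convergent} if
$\smpl(G_n,t/\sqrt{2e(G_n)})$ has a limit in distribution for every $t>0$.
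\end{defn}

\begin{defn}[Multigraphex process]\label{def:gp}
Let $\cW=(W,S,I)$, where $W(x,y,\cdot)=W(y,x,\cdot)$, $x,y\in\R_+$, is a
measurable family of laws on $\{0,1,\dots\}$, $S:\R_+\to\R_+$ is measurable,
and $I\ge0$. Suppose that $1-W(x,y,0)$ is integrable on $\R_+^2$ and that
$1-W(x,x,0)$ and $S(x)$ are integrable on $\R_+$. Then $\cW$ is a
\emph{multigraphex}. Take the points $x_j$ of a rate $t$ Poisson process on
$\R_+$ as vertices and, independently,
\begin{itemize}
\item[$\rhd$] for $j\le k$, join $x_j$ to $x_k$ by a number of edges (loops, if
$j=k$) with law $W(x_j,x_k,\cdot)$;
\item[$\rhd$] attach $\poi(tS(x_j))$ new leaves to each $x_j$;
\item[$\rhd$] add $\poi(t^2I)$ isolated edges.
\end{itemize}
Removing isolated vertices and labels gives $\GP_t(\cW)\in\fG$. A sampling
convergent sequence \emph{converges to $\cW$} if its limit at each $t>0$ is
$\GP_t(\cW)$.
\end{defn}

\subsection{Limit of the configuration model}

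For each $n$, let $d_1,\dots,d_n$ be non-negative integers, depending on $n$,
with even sum $\ell_n$. Give vertex $i$ a set of $d_i$ half-edges, choose a
uniform perfect matching of all half-edges, and regard each matched pair as an
edge. The resulting multigraph $G_n=\mathrm{CM}_n(\boldsymbol d)$ is the
\emph{configuration model} \cite{Bol}. The graphs $G_n$ are taken to be
independent.

\begin{assumption}\label{ass}
$\max_i d_i=o(\ell_n)$ and $\ell_n=\omega(\log^2n)$.
\end{assumption}

\begin{remark}
The standing hypotheses of \cite{BCDS} are $d_i\ge1$, $\max_id_i=o(\ell_n)$ and
$\ell_n=\omega(\log n)$. The first gives $\ell_n\ge n$, so they imply
Assumption~\ref{ass}. Once zero degrees are admitted, the condition
$\ell_n=\omega(\log n)$ is too weak: Appendix~\ref{app} shows that the theorem
can fail with $\ell_n=\Theta(\log^2n)$.
\end{remark}

Put $w_i=d_i/\sqrt{\ell_n}$, let the \emph{labels} $U_1,\dots,U_n$ be
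independent and uniform on $[0,\sqrt{\ell_n}]$, and define
\[
\rho_n=\frac1{\sqrt{\ell_n}}\sum_{i:\,d_i>0}\delta_{w_i},\qquad
b_n=\int(x\wedge1)\rho_n(\dif x),\qquad
Y_n(t)=\sum_iw_i\ind{U_i\le t}.
\]
Note that $\int x\rho_n(\dif x)=1$. Let $\mu_n$ be the completely random
measure with parameters $(0,\rho_n)$. Finally, given $(a,\rho)$, write
$f=\bar\rho^{-1}$ and let $\WCM=(W,S,I)$, where
\begin{equation}\label{eq:W}
W(x,y,\cdot)=
\begin{cases}\poi(f(x)f(y)),&x\ne y,\\ \poi(f(x)^2/2),&x=y,\end{cases}
\qquad S(x)=af(x),\qquad I=\frac{a^2}2 .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{BCDS}}]\label{thm}
Under Assumption~\ref{ass}, each of the following statements implies the other
three.
\begin{enumerate}[(i)]
\item Almost surely, $(G_n)$ is sampling convergent.
\item $\mu_n$ converges in distribution in $\mathcal M(\R_+)$.
\item $b_n\to b$ and $\rho_n\to\rho$ vaguely on $(0,\infty)$, for some $b$ and
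$\rho$.
\item $Y_n$ converges in distribution in $\mathbb D(\R_+,\R_+)$.
\end{enumerate}
When they hold, $\int(x\wedge1)\rho(\dif x)\le b\le1$. Set
$a=b-\int(x\wedge1)\rho(\dif x)$. Then the limit in (i) is the multigraphex
$\WCM$, the limit in (ii) is the measure $\mu$ of \eqref{eq:crm}, and the limit
in (iv) is $Y(t)=\mu([0,t])$.
\end{theorem}

\subsection{Discussion}

\paragraph*{Background.}
The model of Caron and Fox \cite{CF} was generalized to graphon and graphex
processes in \cite{BCCH,VR}, and these were identified with sampling limits in
\cite{BCCV}. For dense configuration models, the Poisson form of the limit is
due to R\'ath and Szak\'acs \cite{RS}; see also \cite{RZ}. The only earlier
proof of Theorem~\ref{thm} that we know is the one in \cite{BCDS}. All our
references to that paper are to its arXiv version. It also treats three other
random graph models, which we do not consider.

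\paragraph*{Comparison with the original proof.}
The proof in \cite{BCDS} first translates sampling convergence into convergence
of point processes on $\R_+^2$, using the theory of exchangeable adjacency
measures. Its Poisson approximation combines a sequential coupling, a
martingale inequality and Stein's method. The paths are handled by
characteristic functions, a limit theorem for L\'evy processes and a tightness
criterion, and the almost sure statement by a concentration inequality for
switchings. None of these steps is needed here, and no result of \cite{BCDS} is
invoked. We do take from that paper the guiding idea that the sampled edges are
asymptotically Poisson with a product intensity. The assignment of intervals to
vertices in Section~\ref{sec:coupling} also appears in its heuristic
discussion.

\paragraph*{The role of loops.}
At sampling rate $p=t/\sqrt{\ell_n}$, an ordinary edge survives with
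probability $p^2$, but a loop survives with probability $p$. A switching that
creates a loop can therefore change a sampling probability by an amount of
order $\ell_n^{-1/2}$. This case is not covered by the bound $O(1/\ell_n)$ used
in the proof of \cite[Proposition 2.4]{BCDS}. Our argument keeps a separate
count of loops, and this is where the square in Assumption~\ref{ass} is needed.

\paragraph*{Origins of the ingredients.}
Drawing edges from a Poisson process whose intensity is the square of a random
measure is the construction of \cite{CF}; with finitely many atoms it is the
model of Norros and Reittu \cite{NR}. Identifying points that fall in a common
interval is Kingman's paintbox \cite{Kin}, whose continuity is a familiar
principle \cite{Kin,Gne}. See \cite{Jan} and its references for the use of
paintboxes in random multigraphs. The series \eqref{eq:crm} is that of Ferguson
and Klass \cite{FK}. The first half of Proposition~\ref{prop:coupling} is an
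explicit instance of Skorokhod's coupling of L\'evy processes
\cite[Chapter 15]{Kal}. Deducing a tail bound from the probability that many
trials all have the same outcome is the method of \cite{SSS,IK}. What we add is
the combination of these ideas, in particular the conditional limit law of
Proposition~\ref{prop:one} and its use in Proposition~\ref{prop:as}.

\paragraph*{Outline.}
Section~\ref{sec:proof} opens with the gluing construction and the intermediate
statements, and derives Theorem~\ref{thm} from them. These statements are
proved in Sections~\ref{sec:coupling}--\ref{sec:as}. The example in
Appendix~\ref{app} is not part of the proof.

\section{Proof for the configuration model}\label{sec:proof}

By a \emph{path} we mean a non-decreasing c\`adl\`ag function $y:\R_+\to\R_+$
with $y(0)=0$. Set $y^\leftarrow(x)=\inf\{u:y(u)\ge x\}$, so that
$y^\leftarrow(x)\le u$ exactly when $x\le y(u)$. Let $\Pi$ be a Poisson process
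of rate $1/2$ on $(0,\infty)^2$, independent of everything else.

\begin{defn}[Gluing]
The multigraph $\Gamma_t(y)\in\fG$ has one edge, with endpoints
$y^\leftarrow(x)$ and $y^\leftarrow(x')$, for each point
$(x,x')\in\Pi\cap(0,y(t)]^2$.
\end{defn}

The map $y^\leftarrow$ sends Lebesgue measure on $(0,y(t)]$ to the Stieltjes
measure $\dif y$ on $[0,t]$. The ordered pairs of endpoints thus form a Poisson
process on $[0,t]^2$ with intensity $\frac12\,\dif y\otimes\dif y$. Suppose
that $\dif y$ on $[0,t]$ is $a\lambda$ plus atoms of sizes $z_j$. Expanding the
product, and noting that an endpoint drawn from $a\lambda$ almost surely
coincides with no other, we see that $\Gamma_t(y)$ consists of independent
numbers of edges as follows:
\begin{equation}\label{eq:rates}
\begin{array}{ll}
\poi(z_jz_k)\text{ between atoms }j\ne k,\quad&
\poi(z_j^2/2)\text{ loops at atom }j,\\[2pt]
\poi(atz_j)\text{ from atom $j$ to new leaves},\quad&
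\poi(a^2t^2/2)\text{ isolated edges}.
\end{array}
\end{equation}
For the path $Y(u)=\mu([0,u])$, the points $\{v_j:\theta_j\le t\}$ form a
Poisson process of rate $t$, and \eqref{eq:rates} is the recipe of
Definition~\ref{def:gp} for \eqref{eq:W}. Hence
\begin{equation}\label{eq:ident}
\Gamma_t(Y)\overset{d}{=}\GP_t(\WCM).
\end{equation}
We write $q_t(F)=\PR(\Gamma_t(Y)=F)$ for $F\in\fG$.

The theorem will follow from the next four statements.

\begin{lemma}[Non-loop edges]\label{lem:edges}
Almost surely, $2e(G_n)/\ell_n\to1$.
\end{lemma}

\begin{proposition}[Coupling]\label{prop:coupling}
Assume (iii). Then $\int x\rho(\dif x)\le1$ and
$\int(x\wedge1)\rho(\dif x)\le b\le1$. Moreover, the paths
$X_n(t)=\mu_n([0,t])$, $Y_n$ and $Y$ can be realized on one probability space
so that, for every $T>0$,
\[
\sup_{[0,T]}|X_n-Y|\pto0\qquad\text{and}\qquad\sup_{[0,T]}|Y_n-Y|\pto0 .
\]
\end{proposition}

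\begin{proposition}[One sample]\label{prop:one}
Assume (iii). Let $R_n$ be a deterministic set of $o(\ell_n)$ disjoint pairs of
half-edges, of which $o(\sqrt{\ell_n})$ are loops. Then, for all $t>0$ and
$F\in\fG$,
\[
\PR\big(\smpl(G_n,t/\sqrt{\ell_n})=F\;\big|\;
\text{the matching contains }R_n\big)\to q_t(F).
\]
\end{proposition}

\begin{proposition}[Almost sure lower bound]\label{prop:as}
Assume (iii), and fix $t>0$ and $F\in\fG$. Almost surely,
\[
\liminf_{n\to\infty}\PR\big(\smpl(G_n,t/\sqrt{\ell_n})=F\;\big|\;G_n\big)
\ge q_t(F).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm}]
\emph{(iii) $\Rightarrow$ (ii), (iv).}
Locally uniform convergence of paths implies both Skorokhod convergence and
vague convergence of their Stieltjes measures. So
Proposition~\ref{prop:coupling} gives (ii) and (iv) with the stated limits, as
well as the bounds on $b$. It also gives $\int f\,\dif\lambda\le1$. Since
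$1-W(x,y,0)\le f(x)f(y)$ and $1-W(x,x,0)\le f(x)$, the triple $\WCM$ is a
multigraphex.

\medskip\noindent
\emph{(iii) $\Rightarrow$ (i).}
Fix a realization of $(G_n)$ for which Lemma~\ref{lem:edges} holds, and for
which Proposition~\ref{prop:as} holds for all rational $t$ and all $F$. For
$p\le p'\le1$, a $p$-sample is obtained from a $p'$-sample by retaining each
vertex with probability $p/p'$. The induced edges do not change if all
non-isolated vertices are retained, so
\[
\PR(\smpl(G_n,p)=F\mid G_n)\ge(p/p')^{v(F)}\,\PR(\smpl(G_n,p')=F\mid G_n).
\]
Given a real $t>0$ and a rational $t'>t$, we may apply this for large $n$ with
$p=t/\sqrt{2e(G_n)}$ and $p'=t'/\sqrt{\ell_n}$. Writing $\pi_n(F)$ for the left
side, we get $\liminf_n\pi_n(F)\ge(t/t')^{v(F)}q_{t'}(F)$. As $t'\downarrow t$,
the graph $\Gamma_{t'}(Y)$ eventually equals $\Gamma_t(Y)$, because $Y$ is
right-continuous and $\Pi$ is finite on bounded sets. Hence
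$\liminf_n\pi_n(F)\ge q_t(F)$ for every $F$. By dominated convergence,
\[
\dTV(\pi_n,q_t)=\sum_F\big(q_t(F)-\pi_n(F)\big)^+\to0 .
\]
By \eqref{eq:ident}, this is sampling convergence to $\WCM$.

\medskip\noindent
\emph{(i), (ii) or (iv) $\Rightarrow$ (iii).}
We have $b_n\in[0,1]$ and $\bar\rho_n(x)\le1/x$. By Helly's theorem, every
subsequence has a further subsequence along which (iii) holds, and along which
the implications proved above therefore apply. It suffices to show that the
limit $(b,\rho)$ is the same for all such subsequences.

The law of $Y(1)=\mu([0,1])$ is the same for all of them. Under (ii) or (iv)
this is immediate. Under (i), the law of $\Gamma_1(Y)$ is the same. The number
$K$ of its edges, loops included, is $\poi(Y(1)^2/2)$ given $Y$. So
$\E[(1-z)^K]=\E[\e^{-zY(1)^2/2}]$ for $0<z<1$, and this determines the law of
$Y(1)$. Next, Campbell's formula gives, for $z>0$,
\[
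-\frac{\dif}{\dif z}\log\E\big[\e^{-zY(1)}\big]
=\frac{\dif}{\dif z}\Big(az+\int(1-\e^{-zx})\rho(\dif x)\Big)
=a+\int\e^{-zx}x\rho(\dif x).
\]
This is the Laplace transform of the finite measure $a\delta_0+x\rho(\dif x)$.
It determines $a$ and $\rho$, and hence $b$.
\end{proof}

\subsection{Coupling of the paths}\label{sec:coupling}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
The stated inequalities follow from $b_n\le\int x\rho_n(\dif x)=1$ and Fatou's
lemma for vague convergence. Thus $f_n=\bar\rho_n^{-1}$ and $f=\bar\rho^{-1}$
are non-increasing on $(0,\infty)$ with integral at most $1$, and so are
bounded by $1/v$. Vague convergence and the bound $\bar\rho_n(x)\le1/x$ give
$\bar\rho_n\to\bar\rho$ at the continuity points of $\bar\rho$ in $(0,\infty)$.
As for quantile functions, it follows that $f_n\to f$ at the continuity points
of $f$, hence almost everywhere.

Build all $\mu_n$ and $\mu$ from the same points $(v_j,\theta_j)$. Then
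\[
X_n(t)-Y(t)=\sum_{j:\,v_j\le1,\ \theta_j\le t}(f_n-f)(v_j)+\big(D_n(t)-at\big),
\qquad
D_n(t)=\sum_{j:\,v_j>1,\ \theta_j\le t}(f_n-f)(v_j).
\]
For $t\le T$, the first sum involves finitely many points, and each term tends
to $0$ almost surely. The process $D_n$ has independent increments, mean $c_nt$
and variance $\sigma_n^2t$. Since $f_n$ and $f$ are at most $1/v$, dominated
convergence gives
\begin{align*}
c_n&=\int_1^\infty(f_n-f)\,\dif\lambda
=b_n-\int(x\wedge1)\rho(\dif x)-\int_0^1(f_n\wedge1-f\wedge1)\,\dif\lambda\to a,\\
\sigma_n^2&=\int_1^\infty(f_n-f)^2\,\dif\lambda\to0 .
\end{align*}
Doob's inequality for the martingale $D_n(t)-c_nt$ now shows that
$\sup_{[0,T]}|X_n-Y|\pto0$.

It remains to construct the labels. The step function $f_n$ equals $w_i$ on an
interval $J_i$ of length $\ell_n^{-1/2}$, where $J_1,\dots,J_n$ are disjoint.
The times $\tau_i=\min\{\theta_j:v_j\in J_i\}$ are independent and exponential
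with rate $\ell_n^{-1/2}$. On $[0,\sqrt{\ell_n}]$ their density lies below the
uniform density. We may therefore choose independent uniform labels with
$U_i=\tau_i$ whenever $\tau_i\le\sqrt{\ell_n}$. Let
$Z_n(t)=\sum_iw_i\ind{\tau_i\le t}$. For $T\le\sqrt{\ell_n}$, both $X_n-Z_n$
and $Y_n-Z_n$ are non-negative and non-decreasing on $[0,T]$. At time $T$ each
has mean
\[
T-\sqrt{\ell_n}\big(1-\e^{-T/\sqrt{\ell_n}}\big)\to0 .
\]
Hence $\sup_{[0,T]}|X_n-Y_n|\pto0$.
\end{proof}

\subsection{The law of one sample}\label{sec:one}

Proposition~\ref{prop:one} combines two lemmas. The first compares a uniform
matching with Poisson edges, and the second says that gluing is continuous.

\begin{lemma}\label{lem:poisson}
Let $H$ be a set of $s\le\ell/4$ out of $\ell$ half-edges, and let $M$ consist
of the pairs of a uniform perfect matching that lie inside $H$. Let $M^*$ be
the multigraph on $H$ with $\poi(1/\ell)$ edges between any two elements and
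$\poi(1/(2\ell))$ loops at each element, all independent. Then
$\dTV(M,M^*)\le3s^3/\ell^2+s/\ell$.
\end{lemma}

\begin{proof}
Let $m$ be a set of $k$ disjoint pairs in $H$, and put $r=s-2k$. The event
$M=m$ says that the $r$ remaining elements of $H$ are matched outside $H$, and
that the $k$ pairs are formed. Revealing partners in this order gives
\[
\PR(M=m)=\prod_{j=0}^{r-1}\frac{\ell-s-j}{\ell-1-2j}\;
\prod_{j=r}^{r+k-1}\frac1{\ell-1-2j}.
\]
The $j$th factor of the first product equals
$\big(1+\frac{s-1-j}{\ell-s-j}\big)^{-1}\ge\exp\big(-\frac{s-1-j}{\ell-2s}\big)$.
Since $\PR(M^*=m)=\ell^{-k}\e^{-s^2/(2\ell)}$, we obtain
\[
\PR(M=m)\ge\ell^{-k}\exp\Big(-\frac{s^2}{2(\ell-2s)}\Big)
\ge\Big(1-\frac{2s^3}{\ell^2}\Big)\PR(M^*=m).
\]
So $\dTV(M,M^*)$ is at most $2s^3/\ell^2$ plus the probability that $M^*$ is
not a set of disjoint pairs. In that event, some element of $H$ carries a loop
or at least two non-loop edges. This has probability at most
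$s\big(\frac1{2\ell}+\frac{s^2}{2\ell^2}\big)$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $y_n$ and $y$ be random paths, jointly independent of $\Pi$, with
$\sup_{[0,t]}|y_n-y|\pto0$. Then $\PR(\Gamma_t(y_n)\ne\Gamma_t(y))\to0$.
\end{lemma}

\begin{proof}
By passing to almost surely convergent subsequences and conditioning, we may
assume that the paths are deterministic. Almost surely, no coordinate of a
point of $\Pi$ lies in the countable set formed by $y(t)$ and the values
$y(u-)$, $y(u)$ at the jump times $u$ of $y$. Then, for large $n$, the graphs
$\Gamma_t(y_n)$ and $\Gamma_t(y)$ use the same finitely many points of $\Pi$.
Let $x<x'$ be any two of the coordinates of these points. The path $y$ either
visits $(x,x')$ or jumps over it. That is, for some $u\le t$,
\[
x<y(u)<x'\qquad\text{or}\qquad y(u-)<x<x'<y(u).
\]
In the first case $y^\leftarrow(x)\le u<y^\leftarrow(x')$, and in the second
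$y^\leftarrow(x)=y^\leftarrow(x')=u$. The displayed inequalities are strict, so
they hold for $y_n$ as well when $n$ is large. The same endpoints are then
identified in both graphs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Take the labels of Proposition~\ref{prop:coupling}, independent of the
matching. Then $V=\{i:U_i\le t\}$ is a $p$-sample with $p=t/\sqrt{\ell_n}$. The
expected number of edges of $R_n$ inside $V$ is at most
$p^2o(\ell_n)+p\,o(\sqrt{\ell_n})=o(1)$, so these edges may be ignored.

Call a half-edge \emph{free} if $R_n$ does not use it. The other edges come
from a uniform matching of the $\ell_n'=\ell_n-2|R_n|$ free half-edges. Let
$d_i'$ be the number of free half-edges at $i$, and set
\[
Y_n'(u)=\frac1{\sqrt{\ell_n'}}\sum_id_i'\ind{U_i\le u}.
\]
The difference $Y_n-\sqrt{\ell_n'/\ell_n}\,Y_n'$ is non-negative and
non-decreasing, with mean $2t|R_n|/\ell_n\to0$ at time $t$. Since
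$\ell_n'/\ell_n\to1$, Proposition~\ref{prop:coupling} gives
$\sup_{[0,t]}|Y_n'-Y|\pto0$.

Given the labels, apply Lemma~\ref{lem:poisson} to the set $H$ of free
half-edges of $V$. The ratio $|H|/\sqrt{\ell_n'}=Y_n'(t)$ is tight, so the
conditional total variation distance tends to $0$ in probability, and hence in
mean. Merging the half-edges of each vertex turns $M^*$ into a multigraph on
$V$ with $\poi(d_i'd_j'/\ell_n')$ edges between $i\ne j$ and
$\poi((d_i')^2/(2\ell_n'))$ loops at $i$, all independent. By \eqref{eq:rates},
this has the law of $\Gamma_t(Y_n')$ once isolated vertices are removed.
Finally, $\Gamma_t(Y_n')=\Gamma_t(Y)$ with probability $1-o(1)$, by
Lemma~\ref{lem:glue}.
\end{proof}

\subsection{Almost sure estimates}\label{sec:as}

\begin{proof}[Proof of Proposition~\ref{prop:as}]
Let $Q_n$ be the conditional probability in the statement, let $q=q_t(F)$, and
let $h$ be the number of edges of $F$, loops included. Fix $\eps>0$. By
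Assumption~\ref{ass}, there are integers $k=k_n$ with $k=\omega(\log n)$ and
$k=o(\sqrt{\ell_n})$.

Let $V_1,\dots,V_k$ be independent $(t/\sqrt{\ell_n})$-samples, independent of
the matching. Call $V_j$ \emph{large} if it has more than
$t\sqrt{\ell_n}/\eps$ half-edges. By Markov's inequality, this has probability
at most $\eps$. Call $V_j$ a \emph{success} if it is not large and induces $F$,
up to isolated vertices. Given $G_n$, the samples succeed independently, each
with probability at most $Q_n$. Therefore
\begin{equation}\label{eq:moment}
\E\big[(1-Q_n)^k\big]\le\PR(\text{no }V_j\text{ is a success}).
\end{equation}

To bound the right side, examine the samples in turn. If $V_j$ is large, reveal
nothing about the matching. Otherwise reveal, one at a time, the partners of
those half-edges of $V_j$ whose partners are still unknown, but stop early if
this produces $h+1$ loops. In every case we learn whether $V_j$ is a success.
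At all times, the set $R$ of revealed pairs satisfies
\begin{equation}\label{eq:budget}
|R|\le kt\sqrt{\ell_n}/\eps=o(\ell_n),\qquad
\#\{\text{loops in }R\}\le k(h+1)=o(\sqrt{\ell_n}).
\end{equation}

Condition on everything seen before turn $j$. Each half-edge examined was
chosen using only the samples and the earlier answers, so the matching is
uniform among those containing $R$. Also, $V_j$ is a fresh sample. Now apply
Proposition~\ref{prop:one}, taking for $R_n$ the set that minimizes the
probability considered there, among all sets obeying the bounds
\eqref{eq:budget}. It shows that, for large $n$, the sample $V_j$ induces $F$
with conditional probability at least $q-\eps$, for every $j$ and every
history. So $V_j$ is a success with conditional probability at least $q-2\eps$,
and the right side of \eqref{eq:moment} is at most $(1-q+2\eps)^k$. By Markov's
inequality,
\[
\PR(Q_n\le q-3\eps)\le\Big(\frac{1-q+2\eps}{1-q+3\eps}\Big)^{k}.
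\]
This is summable in $n$, since $k=\omega(\log n)$. Apply the Borel--Cantelli
lemma and let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edges}]
Fix $0<\eps<1/4$ and let $m=\lceil\eps\ell_n\rceil$, with $n$ large. The number
$N$ of pairs of half-edges that would form a loop is at most
$\ell_n\max_id_i/2$. Any $m$ given pairs all belong to the matching with
probability at most $(\ell_n-2m)^{-m}\le(2/\ell_n)^m$. Hence
\[
\PR(G_n\text{ has at least }m\text{ loops})
\le\binom Nm\Big(\frac2{\ell_n}\Big)^m
\le\Big(\frac{\e\max_id_i}{\eps\ell_n}\Big)^m\le\e^{-\eps\ell_n}.
\]
This is summable, so almost surely only $o(\ell_n)$ of the $\ell_n/2$ edges are
loops.
\end{proof}

\appendix
\section{The growth condition on the total degree}\label{app}

\begin{proposition}
There are degree sequences, containing zeros, with $\max_id_i=o(\ell_n)$ and
$\ell_n=\Theta(\log^2n)$, for which (iii) holds and (i) fails.
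\end{proposition}

\begin{proof}
For $n\ge2$, let $m=2\lceil(\log n)/8\rceil$. Give degree $m$ to the first $m$
vertices and degree $0$ to the others. Then $\ell_n=m^2$, $\rho_n=\delta_1$ and
$b_n=1$. So (iii) holds, and $Y(1)$ is $\poi(1)$.

Let $L_i$ be the number of loops at $i$, and let $Z=\prod_{i\le m}L_i$. Then
$\E[Z]\ge\big(\binom m2/\ell_n\big)^m\ge4^{-m}$. Expand
$Z^2=\prod_{i\le m}\big(L_i+L_i(L_i-1)\big)$ into $2^m$ terms. Each term counts
choices of $r$ distinct loops at prescribed vertices, for some $r\le2m$. Its
mean is thus at most $\big(\binom m2/(\ell_n-4m)\big)^r$, which is at most $1$
when $m\ge8$. By the Cauchy--Schwarz inequality,
\[
\PR(Z>0)\ge\E[Z]^2/\E[Z^2]\ge32^{-m}.
\]
As $\log32<4$, these probabilities are not summable. The graphs are
independent, so almost surely $Z>0$ for infinitely many $n$.

For such $n$, each of the first $m$ vertices has a loop. Since $2e(G_n)\le m^2$,
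the graph $\smpl(G_n,1/\sqrt{2e(G_n)})$ is then empty with probability at most
$(1-1/m)^m\le\e^{-1}$. But $\GP_1(\WCM)$ is empty with probability
$\E[\e^{-Y(1)^2/2}]>\e^{-1}$. So almost surely $(G_n)$ does not converge to
$\WCM$.

In Section~\ref{sec:proof}, $n$ serves only as the index of the sequence. The
proof there thus applies to any subsequence with $\ell_{n_j}\ge j$, and shows
that it converges to $\WCM$ almost surely. Hence $(G_n)$ has no other sampling
limit either.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bol} B.~Bollob\'as.
A probabilistic proof of an asymptotic formula for the number of labelled
regular graphs. \emph{European J. Combin.} 1 (1980), 311--316.

\bibitem{BCCH} C.~Borgs, J.~T.~Chayes, H.~Cohn and N.~Holden.
Sparse exchangeable graphs and their limits via graphon processes.
\emph{J. Mach. Learn. Res.} 18 (2018), 1--71.

\bibitem{BCCV} C.~Borgs, J.~T.~Chayes, H.~Cohn and V.~Veitch.
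Sampling perspectives on sparse exchangeable graphs.
\emph{Ann. Probab.} 47 (2019), 2754--2800.

\bibitem{BCDS} C.~Borgs, J.~T.~Chayes, S.~Dhara and S.~Sen.
Limits of sparse configuration models and beyond: graphexes and multigraphexes.
\emph{Ann. Probab.} 49 (2021), 2830--2873. arXiv:1907.01605.

\bibitem{CF} F.~Caron and E.~B.~Fox.
Sparse graphs using exchangeable random measures.
\emph{J. R. Stat. Soc. Ser. B} 79 (2017), 1295--1366.

\bibitem{FK} T.~S.~Ferguson and M.~J.~Klass.
A representation of independent increment processes without Gaussian
components. \emph{Ann. Math. Statist.} 43 (1972), 1634--1643.

\bibitem{Gne} A.~V.~Gnedin.
The representation of composition structures.
\emph{Ann. Probab.} 25 (1997), 1437--1450.

\bibitem{IK} R.~Impagliazzo and V.~Kabanets.
Constructive proofs of concentration bounds.
\emph{Electronic Colloquium on Computational Complexity}, TR10-072 (2010).

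\bibitem{Jan} S.~Janson.
On edge exchangeable random graphs. arXiv:1702.06396 (2017).

\bibitem{Kal} O.~Kallenberg.
\emph{Foundations of Modern Probability}, 2nd ed. Springer, 2002.

\bibitem{Kin} J.~F.~C.~Kingman.
The representation of partition structures.
\emph{J. London Math. Soc. (2)} 18 (1978), 374--380.

\bibitem{NR} I.~Norros and H.~Reittu.
On a conditionally Poissonian graph process.
\emph{Adv. in Appl. Probab.} 38 (2006), 59--75.

\bibitem{RS} B.~R\'ath and L.~Szak\'acs.
Multigraph limit of the dense configuration model and the preferential
attachment graph. \emph{Acta Math. Hungar.} 136 (2012), 196--221.

\bibitem{RZ} A.~R\"ollin and Z.-S.~Zhang.
Dense multigraphon-valued stochastic processes and edge-changing dynamics in
the configuration model. arXiv:2104.13024 (2021).

\bibitem{SSS} J.~P.~Schmidt, A.~Siegel and A.~Srinivasan.
Chernoff--Hoeffding bounds for applications with limited independence.
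\emph{SIAM J. Discrete Math.} 8 (1995), 223--250.

\bibitem{VR} V.~Veitch and D.~M.~Roy.
The class of random graphs arising from exchangeable random measures.
arXiv:1512.03099 (2015).

\end{thebibliography}
\end{document}
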